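# Approximating k-terminal network reliability in time 2^{O(k)}·poly(N)

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of a directed or undirected graph fail independently. We approximate, within a factor $1\pm\varepsilon$, the probability that a source stays connected to each of $k$ given terminals. The running time is $2^{O(k)}(N/\varepsilon)^{O(1)}$, where $N$ is the input length. This is a fully polynomial randomized approximation scheme (FPRAS) for up to $O(\log N)$ terminals. Earlier schemes for general graphs cover two terminals or all terminals. Our algorithm also allows independent random edge lengths and a deadline for each terminal. In particular, it is an FPRAS for the distribution function of the shortest-path length in a stochastic network. The method is the genealogical particle system of Del Moral and Garnier, with an energy function computed from the system's own earlier output.

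## 1. Introduction

The *$K$-terminal reliability* of a graph is the probability that a given vertex set $K$ remains connected when edges fail independently. In a directed graph, one asks that a source reach every vertex of $K$. This is the standard general measure of network reliability [9]. Computing it exactly is #P-hard even for two terminals [24]. It can be exponentially small, so direct simulation gives no relative approximation.

### Previous results

- **All terminals.** Guo and Jerrum [17] gave an FPRAS for undirected graphs. Chen and Liu [8] gave one for directed graphs, and also for unpaired disjoint linkages between two vertex sets. Karger [20] had earlier approximated the probability that an undirected graph becomes disconnected.
- **Two terminals.** Acyclic graphs were handled by Feng and Guo [14] and by Amarilli, van Bremen and Meel [2], building on [5]. In 2026, Feng, Fu and Guo [13] settled general graphs, in time $\widetilde O(|V||E|\varepsilon^{-2})$.
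- **Length constraints.** The law of the shortest-path length under random edge lengths has been studied since Frank [15]. Exact evaluation is NP-hard already for a bound of three hops [7]. The recent algorithms of [3, 4] require bounded treewidth.

To our knowledge, no FPRAS for general graphs has been given for three terminals, or for two terminals with a length constraint.

### New results

**Theorem 1.** Let $G$ be a directed or undirected graph with independent random edge lengths. Each length has a finitely supported law on $\mathbb Z_{\ge0}\cup\{\infty\}$, given as a list of values in binary with rational probabilities. Let $s$ be a vertex, let $K$ be a set of $k$ vertices, and let $d_t\in\mathbb Z_{\ge0}$, for $t\in K$, be deadlines in binary. Put
$$R=\Pr[\operatorname{dist}(s,t)\le d_t\text{ for all }t\in K].$$
There is a randomized algorithm that, on an input of length $N$ and for $\varepsilon\in(0,1)$, runs in time $2^{O(k)}(N/\varepsilon)^{O(1)}$ and outputs $\widehat R$ with
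$$\Pr\big[|\widehat R-R|\le\varepsilon R\big]\ge 3/4 .$$
If $R>0$, then within the same time bound one can sample the edge lengths conditioned on the event, with total variation error at most $\varepsilon$.

The theorem has two main special cases.

1. Lengths in $\{0,\infty\}$ give **$K$-terminal reliability**, directed or undirected. Approximating it is fixed-parameter tractable in $|K|$, and there is an FPRAS when $|K|=O(\log N)$.
2. Taking $k=1$ gives an **FPRAS for $\Pr[\operatorname{dist}(s,t)\le d]$** in every graph. This includes hop-constrained two-terminal reliability.

The dependence on $k$ cannot be polynomial unless NP = RP. To see this, let each of the $m$ edges of an undirected graph survive with probability $p=2^{-m-3}$. If a smallest Steiner tree for $K$ has $b$ edges, then $p^b\le R\le 2^mp^b$. An estimate of $R$ within a factor 2 therefore determines $b$.

Theorem 1 thus has the same form of running time as the Dreyfus–Wagner algorithm [11] for finding a minimum Steiner tree. We have not optimized the constants, and for plain two-terminal reliability [13] is much faster. Approximating $1-R$ is a different problem, which is #BIS-hard already for two terminals [13].

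Section 7 extends the result, in undirected graphs, to every increasing property of the connection pattern of $k$ terminals.

### Method and credit

Del Moral and Garnier [10] estimate a rare event of a Markov chain with a population of paths. The paths follow the original transitions and are selected according to the *increments* of an energy. The estimate is unbiased whatever energy is used, and its error is a sum of local selection errors.

We apply this to Dijkstra's exploration of the random network. We need an energy $\log h$ such that $h$ dominates the conditional probability of success and has mean $O(R)$. The obvious choice is a union bound over the places where the remaining terminals attach to the explored region. That bound can lose a factor $n$, the number of vertices, for each of up to $k$ attachments.

Instead, we estimate the conditional probability itself from stored samples. This leaves an additive error. The error carries a small factor $\eta$ *for each attachment*, which cancels the factor $n$ (Lemmas 3 and 4). The stored samples enter only through the energy, so their errors do not bias the output. The particle system can therefore renew its own stock of samples many times without any accumulation of error.

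Several ingredients come from elsewhere.

- The selection step is threshold thinning, as in [12]. Related uses of selection and of crude estimates appear in [1, 23].
- Restarting saved explorations, with an analysis by martingales and Harris's inequality, is the approach of [13] for two terminals.
- One stock of samples serves exponentially many queries in [5, 14].
- Weights are learned along an annealing schedule in [19] and in the first version of [13].
- Our subproblems are those of [11], and we nest weighted samples as in [22].
- The splicing in Section 5 is an algorithmic form of the van den Berg–Kesten inequality [6], in the spirit of [16].

The proof of Theorem 1 uses only Dijkstra's algorithm, elementary probability, and the following fact.

**Harris's inequality [18].** Under a product measure on a finite product of finite totally ordered sets, decreasing events satisfy $P(\bigcap_iA_i)\ge\prod_iP(A_i)$. The same holds for increasing events.

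We also use the *median trick*. If $m$ independent estimates, with $m$ odd, each miss a given interval with probability at most $1/16$, then their median misses it with probability at most $2^m16^{-m/2}=2^{-m}$.

## 2. Setting

### Delays on vertices

Replace each edge $e$ by a new vertex whose *delay* is the length of $e$. An arc $(a,b)$ becomes $a\to e\to b$, and an undirected edge becomes $a\rightleftarrows e\rightleftarrows b$. Original vertices have delay 0.

The length of a path is now the sum of the delays of all its vertices except the last. This preserves distances between original vertices, and lengths add under concatenation.

From now on, $G$ is a directed graph on an ordered vertex set $V$ of size $n$, and $N$ is the length of this input. We assume $k\ge1$. The delay vector $\omega$ has a product law $P$ with full support on a finite product set $\Omega$.

Let $\omega^{\min}$ be the least element of $\Omega$. Fix an integer $L=O(N)$ such that
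$$P(\omega^{\min})\ge2^{-L}.\tag{1}$$
Sections 2–5 apply to every product measure $P$ with support $\Omega$ that satisfies (1).

### Queries

For $v\in V$, $B\subseteq K$ and $\theta\in\mathbb Z_{\ge0}\cup\{\infty\}$, put
$$A(v,B,\theta)=\{\omega:\ \theta+\operatorname{dist}_\omega(v,t)\le d_t\text{ for all }t\in B\},\qquad R(v,B,\theta)=P(A(v,B,\theta)).$$
These events are decreasing in $\omega$, and they shrink as $\theta$ grows.

A triple $q=(v,B,\theta)$ with $B\neq\emptyset$ is a *query*. It is *feasible* if $\omega^{\min}\in A(q)$. A feasible query has $R(q)\ge2^{-L}$, and an infeasible one has $A(q)=\emptyset$.

For fixed $(v,B)$, the feasible values of $\theta$ form a possibly empty interval $\{0,\dots,\theta^*(v,B)\}$, computable in polynomial time. Our target is $R(s,K,0)$. If this query is infeasible, we output 0.

### Weighted samples

A *weighted sample* for an event $A$ is a random pair $(W,\omega)\in[0,\infty)\times\Omega$ such that
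$$\mathbb E[Wf(\omega)]=\mathbb E_P[f\,\mathbf 1_A]\qquad\text{for all }f:\Omega\to\mathbb R .$$
In particular, $\mathbb EW=P(A)$. We write $\|W\|_2=(\mathbb EW^2)^{1/2}$.

To *collapse* a finite list of pairs $(w_i,\omega^i)$, set $W=\sum_iw_i$ and choose $\omega=\omega^i$ with probability $w_i/W$. If $W=0$, take $\omega=\omega^{\min}$. Given the list, the mean of $Wf(\omega)$ is $\sum_iw_if(\omega^i)$. Hence collapsing weighted samples for disjoint events gives a weighted sample for their union.

To *average* $J$ independent copies of a weighted sample, divide their weights by $J$ and collapse. The result is a weighted sample for the same event, and its weight has variance at most $\|W\|_2^2/J$.

### Grids and libraries

A *grid* specifies, for each pair $(v,B)$ with $(v,B,0)$ feasible, at most $L+3$ feasible values of $\theta$, including 0. It also assigns a positive rational $r(q)$ to each of these *grid queries* $q$.

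For a feasible $q=(v,B,\theta)$, let $\bar q$ be the grid query obtained by rounding $\theta$ down. Then $A(q)\subseteq A(\bar q)$. Put $r(q)=r(\bar q)$, and put $r(q)=0$ when $q$ is infeasible. The grid is *$c$-accurate* if
$$r(q)/c\le R(q)\le c\,r(q)\qquad\text{for every query }q .$$

A *library of size $M$* for $P$ consists of:

- a fixed 8-accurate grid;
- for each grid query $q$, a list of $M$ identically distributed weighted samples for $A(q)$, each with $\|W\|_2\le16\,r(q)$.

All samples in a library are required to be mutually independent.

## 3. The particle system

An *exploration* reveals the $n$ coordinates of $\omega$ one at a time. The next coordinate is a function of the values already seen. The partial assignment $X_j$ after $j$ steps is the *state*. Given $X_j=x$, the unrevealed coordinates keep their product law. Write $P(y\mid x)$ for the transition probabilities of the Markov chain $(X_j)$.

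Fix an event $A$ and put $\varphi(x)=P(A\mid X_j=x)$. Let $h\ge\varphi$ be a function on states, and let $\tau>0$. Start with one particle of weight 1 at the empty state. Perform the following two steps $n$ times.

- **Mutation.** Replace each particle at $x$ of weight $w$ by one particle at every successor $y$ of $x$, with weight $wP(y\mid x)$.
- **Selection.** Keep each particle independently. A particle at $y$ of weight $w$ is kept with probability $\pi=\min\{1,wh(y)/\tau\}$, and its weight then becomes $w/\pi$.

The final states are complete configurations. Discard those outside $A$ and collapse the rest.

A particle that has survived with probability less than 1 has weight $\tau/h(x)$. Its successor $y$ is then kept with probability $\min\{1,P(y\mid x)\,h(y)/h(x)\}$. This is the increment potential of [10, Eq. (2.8)] for the energy $\log h$. The variance calculation below is the analogue of the decomposition in [10, Eq. (2.22)].

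**Lemma 2.** The output $(W,\omega)$ is a weighted sample for $A$, and $\operatorname{Var}W\le n\tau P(A)$. The expected number of particles after the $j$-th selection is at most $\mathbb E_P[h(X_j)]/\tau$.

*Proof.* Let $\gamma_j^-$ and $\gamma_j$ be the weighted sums of point masses before and after the $j$-th selection. For $f:\Omega\to\mathbb R$, put $f_j(x)=\mathbb E_P[f\mathbf 1_A\mid X_j=x]$.

Mutation gives $\gamma_j^-(f_j)=\gamma_{j-1}(f_{j-1})$. Selection preserves the expected weight of a particle unless $h(y)=0$. In that case $\varphi(y)=0$, so $f_j(y)=0$. Hence $\gamma_j(f_j)$ is a martingale, starting at $\mathbb E_P[f\mathbf 1_A]$ and ending at $\gamma_n(f\mathbf 1_A)$. This proves the first claim.

Take $f=1$, so that $f_j=\varphi$. The conditional variance of the $j$-th martingale increment is
$$\sum_{\text{particles with }0<\pi<1}\Big(\frac1\pi-1\Big)w^2\varphi(y)^2\ \le\sum_{\text{particles with }0<\pi<1}\tau w\,\frac{\varphi(y)^2}{h(y)}\ \le\ \tau\,\gamma_j^-(\varphi).$$
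The right side has mean $\tau P(A)$. Summing over $j$ bounds the variance.

Selection never increases expected weight. By induction, $\mathbb E\gamma_j^-(g)\le\mathbb E_P[g(X_j)]$ for every $g\ge0$. The expected number of survivors is at most $\mathbb E\gamma_j^-(h)/\tau$, which gives the last claim. ∎

## 4. A potential with small mean

Fix an 8-accurate grid and a feasible query $q=(s_0,S_0,\theta_0)$.

### The exploration

In a state $x$ with revealed vertex set $D$, define the *label*
$$\lambda_x(v)=\theta_0+\min\{\text{length of a path from }s_0\text{ to }v\text{ whose vertices before }v\text{ lie in }D\}.$$
The label is $\infty$ if there is no such path. The next vertex to be revealed is the one outside $D$ with least label, with ties broken by the vertex order. This is Dijkstra's algorithm.

For every $\omega$ that extends $x$,
$$\theta_0+\operatorname{dist}_\omega(s_0,v)\le\lambda_x(v),\qquad\text{with equality if }v\in D.\tag{2}$$
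Moreover, for $t\notin D$,
$$\theta_0+\operatorname{dist}_\omega(s_0,t)=\min_{v\notin D}\big(\lambda_x(v)+\operatorname{dist}^{G-D}_\omega(v,t)\big).\tag{3}$$

Statement (2) is the usual Dijkstra invariant. It gives "$\le$" in (3) by the triangle inequality. For "$\ge$", take a shortest path from $s_0$ to $t$. If it avoids $D$, use $v=s_0$. Otherwise let $z$ be its last vertex in $D$, and let $v$ be the next vertex. Then $\lambda_x(v)\le\lambda_x(z)+\omega_z$, and equality in (2) at $z$ gives the claim.

Call $x$ *alive* if $\lambda_x(t)\le d_t$ for all $t\in S_0\cap D$. Let $S_x=S_0\setminus D$. For $S\subseteq S_x$, define the decreasing event
$$F_x(S)=\{\omega:\ \text{each }t\in S\text{ has some }v\notin D\text{ with }\lambda_x(v)+\operatorname{dist}^{G-D}_\omega(v,t)\le d_t\}.$$
Put $u_x(S)=P(F_x(S))$. The event depends only on the coordinates outside $D$. By (2) and (3),
$$u_x(S)=P\big(A(s_0,S,\theta_0)\mid X_j=x\big),\qquad P\big(A(q)\mid X_j=x\big)=\mathbf 1[x\text{ alive}]\,u_x(S_x).\tag{4}$$

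### The potential

Set
$$\eta=\frac1{32\cdot2^k\,n(L+1)},\qquad \rho_x(B)=\max_{v\notin D}r(v,B,\lambda_x(v))\quad\text{for }\emptyset\ne B\subseteq S_x .$$
For $I,S\subseteq S_x$, define
$$a_x(I)=\max_{\text{partitions }\{B_1,\dots,B_\ell\}\text{ of }I}\ \prod_{i=1}^{\ell}\eta\,\rho_x(B_i),\qquad U_x(S)=\max_{I\subseteq S}\ u_x(S\setminus I)\,a_x(I),$$
with $a_x(\emptyset)=1$. The numbers $a_x(I)$ can be computed from the grid by dynamic programming over subsets, in $3^kN^{O(1)}$ operations.

From the definitions,
$$U_x(S)\ge u_x(S),\qquad U_x(S)\ge a_x(S)\ge\eta\,\rho_x(S)\quad(S\ne\emptyset).\tag{5}$$
For disjoint $S_1$ and $S_2$,
$$U_x(S_1)\,U_x(S_2)\le U_x(S_1\cup S_2).\tag{6}$$
Indeed, the same inequality holds for $u_x$ by Harris's inequality, and for $a_x$ by joining partitions.

**Lemma 3.** For every $j$,
$$\mathbb E_P\big[\mathbf 1[X_j\text{ alive}]\;U_{X_j}(S_{X_j})\big]\le2R(q).$$

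*Proof.* Write $X=X_j$.

*Step 1: a bound on $\rho_X$.* Fix a nonempty $B\subseteq S_0$. For each $v\in V$ and $i\in\{0,\dots,L\}$, take the largest $\theta$ with $R(v,B,\theta)\ge2^{-i}$, if there is one. Let $Q_B$ be the set of pairs $(v,\theta)$ obtained in this way. Then $|Q_B|\le n(L+1)$.

Suppose that $(v,B,\lambda)$ is feasible, and let $i\ge0$ be least with $R(v,B,\lambda)\ge2^{-i}$. The corresponding pair $(v,\theta)\in Q_B$ satisfies $\lambda\le\theta$ and $R(v,B,\lambda)\le2R(v,B,\theta)$.

Let $C(v,\theta)$ be the decreasing event $\{\theta_0+\operatorname{dist}_\omega(s_0,v)\le\theta\}$. By 8-accuracy and (2), whenever $B\subseteq S_X$,
$$\rho_X(B)\le16\sum_{(v,\theta)\in Q_B}R(v,B,\theta)\,\mathbf 1_{C(v,\theta)} .\tag{7}$$

*Step 2: one family of blocks.* Fix disjoint nonempty sets $B_1,\dots,B_\ell\subseteq S_0$ with union $I$, where $\ell\ge0$. If $X$ is alive and $I\subseteq S_X$, let
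$$Z=u_X(S_X\setminus I)\prod_{i=1}^\ell\rho_X(B_i).$$
Otherwise let $Z=0$.

By (4), the mean of $Z$ is unchanged when $u_X(S_X\setminus I)$ is replaced by the indicator of $A(s_0,S_X\setminus I,\theta_0)$. When $X$ is alive, this event implies $A(s_0,S_0\setminus I,\theta_0)$. Applying (7) gives
$$\mathbb E_PZ\le16^\ell\sum_{(v_1,\theta_1)\in Q_{B_1}}\cdots\sum_{(v_\ell,\theta_\ell)\in Q_{B_\ell}}P\Big(A(s_0,S_0\setminus I,\theta_0)\cap\bigcap_iC(v_i,\theta_i)\Big)\prod_iR(v_i,B_i,\theta_i).$$

By Harris's inequality, each summand is at most the probability of
$$A(s_0,S_0\setminus I,\theta_0)\cap\bigcap_i\big(C(v_i,\theta_i)\cap A(v_i,B_i,\theta_i)\big).$$
By the triangle inequality, this event is contained in $A(q)$. Therefore
$$\mathbb E_PZ\le\big(16\,n(L+1)\big)^\ell R(q).$$

*Step 3: all families.* Bound the maxima in the definition of $U$ by sums. There are at most $2^{k\ell}$ families of $\ell$ blocks, and each carries the factor $\eta^\ell$. The mean in the lemma is thus at most
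$$R(q)\sum_{\ell\ge0}\big(16\cdot2^k\,\eta\,n(L+1)\big)^\ell=R(q)\sum_{\ell\ge0}2^{-\ell}=2R(q).\qquad∎$$

## 5. Evaluating the potential

Fix a feasible query and a state $x$ of its exploration, and drop the subscript $x$.

**Lemma 4.** For every nonempty $S\subseteq S_x$, there is a procedure $\mathrm{Forest}(S)$ that uses $2^{O(k)}N^{O(1)}$ library samples and operations. It returns a weighted sample $(W,\omega)$ for $F(S)$ with
$$\operatorname{Var}W\le U(S)^2/100 .$$

Probabilities here are over the library samples and the procedure's own coins. Within one execution, including its recursive calls, no library sample is used twice. Distinct subcalls are therefore independent. The proof occupies Sections 5.1–5.3.

### 5.1 One attachment

For $v\notin D$ and nonempty $B\subseteq S_x$, put
$$T_v(B)=\{\omega:\ \lambda(v)+\operatorname{dist}^{G-D}_\omega(v,t)\le d_t\text{ for all }t\in B\},\qquad T(B)=\bigcup_{v\notin D}T_v(B).$$
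Then $T(B)\subseteq F(B)$. Also $T_v(B)\subseteq A(q_v)$ for the query $q_v=(v,B,\lambda(v))$. In particular, $T_v(B)$ is empty when $q_v$ is infeasible.

One *trial* proceeds as follows, using the first-witness rule of [21].

1. For each $v\notin D$ with $q_v$ feasible, take an unused library sample $(W_v,\omega^v)$ for $A(\bar q_v)$.
2. Set its weight to 0 unless $v$ is the first vertex $v'$ with $\omega^v\in T_{v'}(B)$.
3. Collapse these pairs.

After step 2, the pair for $v$ is a weighted sample for $T_v(B)\setminus\bigcup_{v'<v}T_{v'}(B)$. So a trial gives a weighted sample for $T(B)$. By Minkowski's inequality and (5), its weight has norm at most
$$16n\rho(B)\le16n\,U(B)/\eta .$$

The procedure $\mathrm{Tree}(B)$ averages $(16n/\eta)^2$ trials. Its weight has variance at most $U(B)^2$ and mean at most $u(B)\le U(B)$. Hence
$$\mathrm{Tree}(B)\text{ is a weighted sample for }T(B)\text{ with }\|W\|_2\le2U(B).\tag{8}$$

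### 5.2 Splicing two configurations

Consider the following multi-source Dijkstra search in $G-D$. Each vertex $w$ starts with label $\lambda(w)$ and with $\operatorname{root}(w)=w$. Repeatedly process the unprocessed vertex $w$ of least label, breaking ties by the vertex order.

To process $w$, read its delay $\omega_w$. Then consider each unprocessed out-neighbour $w'$ whose label exceeds $\operatorname{label}(w)+\omega_w$. Lower its label to that value and set $\operatorname{root}(w')=\operatorname{root}(w)$.

The root of $w$ is final before $\omega_w$ is read. At the end, the label of $t$ equals the right side of (3). If it is finite, it equals $\lambda(\operatorname{root}(t))$ plus the length of a path from $\operatorname{root}(t)$ to $t$, all of whose vertices have that same root. We call this the *search path* of $t$.

Take a colouring $\chi:V\setminus D\to\{1,2\}$ and two configurations $\omega^1,\omega^2\in\Omega$. Run the search, reading the delay of each $w$ from $\omega^{\chi(\operatorname{root}(w))}$. Let $\omega=\Phi_\chi(\omega^1,\omega^2)$ consist of the values read, together with the values of $\omega^1$ on $D$. The ordinary search on $\omega$ reproduces this run.

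This map has two properties.

**(a)** For fixed $\chi$, if $\omega^1$ and $\omega^2$ are independent with law $P$, then $\omega$ has law $P$.

Indeed, the next vertex $w$ and the copy to read are determined before coordinate $w$ has been inspected in either copy. Given the past, the value read therefore has the correct marginal law. The coordinates in $D$ are never inspected.

**(b)** Suppose that $\omega\in F(S')$ and that the roots of all $t\in S'$ have colour $c$. Then $\omega^c\in F(S')$. If these roots coincide, then $\omega^c\in T(S')$.

Indeed, every delay on the search paths of these terminals was read from $\omega^c$.

### 5.3 Several attachments

Let $\omega\in F(S)\setminus T(S)$. Group the terminals of $S$ into classes according to their roots in the search on $\omega$, and order the classes by root. Let $b(\omega)$ be the number of classes. Since $\omega\notin T(S)$, we have $2\le b(\omega)\le|S|$.

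Define a subset $\sigma(\omega)$ of $S$ as follows.

- If some class has size at least $|S|/3$, take the first such class.
- Otherwise take the union of the shortest initial sequence of classes with total size at least $|S|/3$. This union has size less than $2|S|/3$.

Call $S_1\subsetneq S$ *admissible* if $|S_1|\ge|S|/3$, and write $S_2=S\setminus S_1$. The set $\sigma(\omega)$ is admissible and is a union of classes. It is a single class whenever its size exceeds $2|S|/3$.

The event $F(S)$ is the disjoint union of $T(S)$ and the events
$$H(S_1)=\{\omega\in F(S)\setminus T(S):\ \sigma(\omega)=S_1\},\qquad S_1\text{ admissible}.$$
Define
$$\kappa_{S_1}(\omega,\chi)=\begin{cases}2^{b(\omega)}&\text{if }\omega\in H(S_1)\text{ and }\chi(\operatorname{root}(t))=c\text{ for all }c\in\{1,2\},\ t\in S_c,\\0&\text{otherwise.}\end{cases}$$
For $\omega\in H(S_1)$, the condition prescribes the colours of exactly $b(\omega)$ vertices. So for fixed $\omega$ and uniform $\chi$,
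$$\mathbb E_\chi\,\kappa_{S_1}(\omega,\chi)=\mathbf 1_{H(S_1)}(\omega).\tag{9}$$

One trial of $\mathrm{Forest}(S)$ collapses a list. The list contains the output of $\mathrm{Tree}(S)$ and one entry for each admissible $S_1$, made as follows.

1. If $|S_1|\le2|S|/3$, obtain $(W^1,\omega^1)$ from $\mathrm{Forest}(S_1)$. Otherwise obtain it from $\mathrm{Tree}(S_1)$.
2. Obtain $(W^2,\omega^2)$ from $\mathrm{Forest}(S_2)$.
3. Draw a uniform colouring $\chi$ and put $\omega=\Phi_\chi(\omega^1,\omega^2)$.
4. The entry is $\big(W^1W^2\,\kappa_{S_1}(\omega,\chi),\ \omega\big)$.

The procedure $\mathrm{Forest}(S)$ averages $2500\cdot16^{|S|}$ trials.

*Proof of Lemma 4.* We use induction on $|S|$. When $|S|=1$ there are no admissible sets, and so no recursive calls.

*Unbiasedness.* Fix an admissible $S_1$. Let $C_1$ be the event sampled in step 1, which is $F(S_1)$ or $T(S_1)$, and let $C_2=F(S_2)$. For fixed $\chi$ and $f$, put
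$$g(\omega^1,\omega^2)=\kappa_{S_1}(\omega,\chi)\,f(\omega),\qquad\text{where }\omega=\Phi_\chi(\omega^1,\omega^2).$$
By (b), $g$ vanishes outside $C_1\times C_2$. When $|S_1|>2|S|/3$, this uses the fact that $S_1=\sigma(\omega)$ is a single class.

Independence of the two calls, followed by (a), gives
$$\mathbb E\big[W^1W^2g(\omega^1,\omega^2)\big]=\mathbb E_{P\otimes P}[g\,\mathbf 1_{C_1\times C_2}]=\mathbb E_{P\otimes P}[g]=\mathbb E_P[\kappa_{S_1}(\cdot,\chi)f].$$
Averaging over $\chi$ and using (9) shows that the entry is a weighted sample for $H(S_1)$. Hence a trial gives a weighted sample for $F(S)$.

*Variance.* By (8), or by the induction hypothesis together with $u\le U$, we have $\|W^c\|_2\le2U(S_c)$. By independence and (6),
$$\|W^1W^2\|_2\le4U(S).$$
There are at most $2^{|S|}$ admissible sets, and $\kappa\le2^{|S|}$. The weight of a trial therefore has norm at most
$$2U(S)+4\cdot4^{|S|}U(S)\le5\cdot4^{|S|}U(S).$$
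Averaging gives variance at most $U(S)^2/100$.

*Cost.* Let $c(j)$ be the largest total number of splices and calls to $\mathrm{Tree}$ when $|S|\le j$, with $c(0)=0$. Every recursive call is on a set of size at most $2|S|/3$. Thus
$$c(j)\le2500\cdot32^{j}\,\big(2c(\lfloor2j/3\rfloor)+3\big).$$
The recursion has depth $O(\log(k+1))$, and the successive values of $j$ sum to at most $3k$. Hence $c(k)=2^{O(k)}$. A splice costs $N^{O(1)}$ operations, and a call to $\mathrm{Tree}$ costs $4^kN^{O(1)}$. ∎

### 5.4 One library serves all states

A *guide* for $P$ assigns a number $h_q(x)$ to every feasible query $q$ and every state $x$ of its exploration. It is *valid* if, for all $q$, $j$ and $x$,
$$h_q(x)\ge P(A(q)\mid X_j=x),\qquad\mathbb E_P[h_q(X_j)]\le12R(q).\tag{10}$$

**Lemma 5.** Let $\delta\in(0,1/2)$. A library of size $M=2^{O(k)}N^{O(1)}\log(1/\delta)$, together with independent coins, defines a guide that is valid with probability at least $1-\delta$. Each value of the guide can be computed in $2^{O(k)}N^{O(1)}\log(1/\delta)$ operations.

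*Proof.* Consider all triples $(q,x,S)$ with $q$ feasible and $\emptyset\ne S\subseteq S_x$. For a given $q$, a state is determined by a step number and a configuration. So the number of triples is at most
$$n\,2^k\,(1+\max_td_t)\cdot(n+1)|\Omega|\cdot2^k\le2^{6N}.$$

Let $m$ be the least odd integer with $m\ge6N+\log_2(1/\delta)$. For each triple, let $\hat u_x(S)$ be the median weight of $m$ executions of $\mathrm{Forest}(S)$. These executions use disjoint library samples, and $M$ is chosen large enough to supply them. Different triples reuse the same library from its beginning. Put $\hat u_x(\emptyset)=1$.

By Lemma 4 and Chebyshev's inequality, one execution errs by more than $U_x(S)/2$ with probability at most $1/25$. Apply the median trick and a union bound. With probability at least $1-\delta$,
$$|\hat u_x(S)-u_x(S)|\le U_x(S)/2\qquad\text{for all triples.}\tag{11}$$

Put
$$\widehat U_x=\max_{I\subseteq S_x}\hat u_x(S_x\setminus I)\,a_x(I).$$
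If (11) holds, then (5) and (6) give
$$|\widehat U_x-U_x(S_x)|\le\tfrac12\max_{I}U_x(S_x\setminus I)\,a_x(I)\le\tfrac12U_x(S_x).$$

Set $h_q(x)=0$ if $x$ is not alive or $\widehat U_x=0$. Otherwise let $h_q(x)$ be the least number $2^i$, $i\in\mathbb Z$, that is at least $2\widehat U_x$. On alive states,
$$U_x(S_x)\le h_q(x)\le6U_x(S_x).$$
Now (10) follows from (4), (5) and Lemma 3. ∎

The algorithm computes a guide value when it is first needed, and stores it. For the analysis, we regard the coins for all values as drawn in advance. Once the library and these coins are fixed, the guide is a fixed function. Separate runs of the particle system that use it are then independent.

**Lemma 6.** Suppose we have an 8-accurate grid and a valid guide for $P$. For every feasible $q$ and every $\alpha\in(0,1]$, there is a procedure $\mathrm{Run}(q,\alpha)$ that returns a weighted sample for $A(q)$ with
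$$\operatorname{Var}W\le\alpha^2R(q)^2 .$$
Its expected number of operations and guide evaluations is $N^{O(1)}/\alpha^2$.

*Proof.* Apply Lemma 2 with $h=h_q$ and with the power of two $\tau$ that satisfies
$$\frac{\alpha^2r(q)}{16n}<\tau\le\frac{\alpha^2r(q)}{8n}.$$
Since $r(q)\le8R(q)$, the variance is at most $\alpha^2R(q)^2$. Since $R(q)\le8r(q)$, the expected population after each selection is at most $12R(q)/\tau\le1536\,n/\alpha^2$. Each particle has at most $N$ successors. ∎

The variance in Lemma 6 depends only on the validity of the guide. It inherits nothing from the variance of the library samples. This is what allows the iteration below.

## 6. Proof of Theorem 1

### A sequence of measures

Let $P$ now be the input law. Let $p_v$ be the probability of the least delay at $v$. For $i\ge0$, let $\mu_v^{(i)}$ be the law of that delay after multiplying the mass of its least value by $2^i$ and normalizing.

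The normalizing constant is $2^ip_v+1-p_v$. It grows by a factor in $[1,2]$ when $i$ increases by one. So the ratio of two consecutive laws lies in $[1/2,2]$ at every value.

Start with the exponents $i_v=\lceil\log_2(2n/p_v)\rceil$. Lower one exponent by one at each step, until all are zero. This gives product measures $P_0,\dots,P_J=P$ on $\Omega$, with $J=N^{O(1)}$ and
$$\tfrac12\le P_{i+1}(\omega)/P_i(\omega)\le2\qquad\text{for all }\omega .\tag{12}$$

Every $P_i$ satisfies (1), and feasibility of a query does not depend on $i$. Under $P_0$, each coordinate differs from its least value with probability at most $1/(2n)$. Hence $P_0(\omega^{\min})\ge1/2$.

Write $R_i(q)=P_i(A(q))$. Put $\delta=\varepsilon/(32(J+1))$, and take $M$ from Lemma 5.

### The first library

Every feasible query has $R_0(q)\in[1/2,1]$. Use the grid with the single value $\theta=0$ and with $r=1$. As weighted samples use $(\mathbf 1_{A(q)}(\omega),\omega)$, with independent $\omega\sim P_0$. This is a library for $P_0$.

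### From one library to the next

Suppose we have a library for $P_i$. Lemma 5 gives a guide that is valid except with probability $\delta$. Condition on the library and on the coins that define a valid guide. All calls to $\mathrm{Run}$ in this phase use that guide and the old grid.

*A new grid.* By Chebyshev's inequality, the weight returned by $\mathrm{Run}(q,1/8)$ is within a factor 2 of $R_i(q)$ with probability at least $15/16$. Medians reduce the failure probability as far as needed.

Fix $(v,B)$ with $(v,B,0)$ feasible, and write $\theta^*=\theta^*(v,B)$. Let $e(\theta)$ be such a median estimate of $R_i(v,B,\theta)$, computed when first needed and then stored. Starting from $\theta=0$, repeat the following.

1. Put $\theta$ in the new grid, with value $r=e(\theta)$.
2. If $e(\theta^*)\ge e(\theta)/2$, stop.
3. Otherwise find by bisection some $\theta'\in(\theta,\theta^*]$ with $e(\theta'-1)\ge e(\theta)/2>e(\theta')$. Continue from $\theta'$.

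Bisection does not require $e$ to be monotone. It keeps a left endpoint whose estimate is at least the threshold, and a right endpoint whose estimate is below it.

Suppose that all estimates are within a factor 2 of the truth. They then lie in $[2^{-L-1},2]$, and they more than halve from one grid point to the next. So there are at most $L+3$ grid points.

For every $\vartheta$ that rounds down to the grid point $\theta$, monotonicity of $R_i$ gives
$$e(\theta)/4\le R_i(v,B,\vartheta)\le2e(\theta).$$
The lower bound uses the estimate at $\theta'-1$, or at $\theta^*$ for the last grid point. The new grid is thus 4-accurate for $P_i$. By (12), it is 8-accurate for $P_{i+1}$.

Up to the first inaccurate estimate, at most $2^kN^{O(1)}$ estimates are requested over all pairs $(v,B)$. Medians of $O(N+\log(1/\delta))$ runs therefore make all of them accurate, except with probability $\delta$. Condition on such an outcome.

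*New samples.* For each query $q$ of the new grid, call $\mathrm{Run}(q,1)$ independently $M$ times. Each output is a weighted sample for $A(q)$ under $P_i$, with
$$\|W\|_2\le\sqrt2\,R_i(q)\le8\,r(q),$$
where $r$ is the new grid value.

Multiply each weight by $P_{i+1}(\omega)/P_i(\omega)$. The result is a weighted sample for $A(q)$ under $P_{i+1}$. By (12), its weight has norm at most $16\,r(q)$.

Given everything we have conditioned on, these samples are mutually independent. With the new grid, they form a library for $P_{i+1}$.

### The output

After $J$ phases we have a library for $P$. Form its guide, call $\mathrm{Run}((s,K,0),\varepsilon/4)$, and let $(W,\omega)$ be the result. Output $\widehat R=W$.

The probability that some guide is invalid or some grid estimate is inaccurate is at most $2(J+1)\delta=\varepsilon/16$. Given any outcome with no such failure, Chebyshev's inequality gives
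$$\Pr[|W-R|>\varepsilon R]\le1/16 .$$
Under the same conditioning, every event $C$ satisfies
$$\big|\Pr[\omega\in C]-P(C\mid A(s,K,0))\big|=\big|\mathbb E[(1-W/R)\,\mathbf 1_C(\omega)]\big|\le\|1-W/R\|_2\le\varepsilon/4 .$$
So $\omega$ is the required sample.

### Running time

By Lemmas 5 and 6, the expected number of operations before the first failure is $2^{O(k)}(N/\varepsilon)^{O(1)}$.

The numbers involved do not grow from phase to phase. When (11) holds, each nonzero guide value is a power of two whose exponent is polynomially bounded in $N$. Every particle weight is therefore a power of two times a product of at most $n$ one-coordinate probabilities of $P_i$.

Grid values and library weights are sums of such numbers, multiplied by at most one ratio from (12). Their bit lengths are thus polynomial. The weights inside $\mathrm{Forest}$ are computed from them by formulas of size $2^{O(k)}N^{O(1)}$.

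All random choices have rational probabilities, and can be made exactly in expected time polynomial in their bit lengths. Hence the expected bit complexity before the first failure is also $2^{O(k)}(N/\varepsilon)^{O(1)}$.

Stop the algorithm, with an arbitrary output, if it exceeds $16/\varepsilon$ times this bound. By Markov's inequality, this adds at most $\varepsilon/16$ to the failure probability.

The estimate is therefore wrong with probability at most $3/16$. The sampling error is at most $\varepsilon/4+\varepsilon/8$. This proves Theorem 1. ∎

## 7. Other connection patterns

In an undirected graph with independent edge failures, the connected components induce a partition of $K$.

**Corollary 7.** Let $\mathcal U$ be a listed family of partitions of $K$ that is closed under merging blocks. The probability that the induced partition lies in $\mathcal U$ can be approximated within a factor $1\pm\varepsilon$, with probability at least $3/4$, in time $2^{O(k\log k)}(N/\varepsilon)^{O(1)}$.

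An example is the probability that each of several prescribed pairs of terminals is connected.

*Proof.* Let $A$ be the event. Reveal the $m$ edges in a fixed order, and let $\varphi(x)$ be the conditional probability of $A$ in state $x$. Let $R_x(B)$ be the conditional probability that $B$ lies in one component. Put
$$g(x)=\sum_{\Pi\in\mathcal U}\ \prod_{B\in\Pi}R_x(B).$$

The van den Berg–Kesten inequality [6] concerns increasing events of independent bits. It states that the probability that they all occur with pairwise disjoint witnesses is at most the product of their probabilities. Distinct components give edge-disjoint witnesses, so $\varphi\le g$.

By Harris's inequality and closure under merging, each term of $g$ is at most $\varphi$. Hence $g\le k^k\varphi$.

There are at most $2^{m+1}$ states. Theorem 1, the median trick and a union bound give a function $h$, evaluated on demand, such that with probability at least $15/16$ we have $g\le h\le4g$ on all states. In that case
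$$h\ge\varphi,\qquad\mathbb E[h(X_j)]\le4k^kP(A).$$

If $h(X_0)=0$, output 0. Otherwise apply Lemma 2 with $\tau=\varepsilon^2h(X_0)/(64\,m\,k^k)$. The variance is at most $\varepsilon^2P(A)^2/16$, and the expected population is at most $256\,m\,k^{2k}/\varepsilon^2$. Chebyshev's inequality and a time cutoff, as in Section 6, complete the proof. ∎
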